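\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\AR}{\mathcal{AR}_\alpha}
\newcommand{\UH}{\mathcal{UH}_\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact H\"older exponents by Baire category]{Exact H\"older exponents for quasi-periodic $\mathrm{SL}(2,\R)$ cocycles by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Karaliolios, Xu and Zhou: for a Diophantine frequency and $\frac12<\kappa<1$, the Lyapunov exponent is exactly $\kappa$-H\"older continuous at a dense set of almost reducible, non uniformly hyperbolic cocycles. We complete the set of coboundaries in a metric that compares the $n$-th iterates with weight $n^{1-1/\kappa}$, and show that a generic point of the completion has the required exponent. The proof also covers $\kappa=\frac12$.
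\end{abstract}

\maketitle

\section{Introduction}

The eigenvalue equation of the quasi-periodic Schr\"odinger operator
$$
(H_{V,\alpha,x}u)_n=u_{n+1}+u_{n-1}+V(x+n\alpha)u_n
$$
is solved by products of matrices in $\SL$ taken along an orbit of the translation $x\mapsto x+\alpha$ of $\T^d=\R^d/\Z^d$. This leads to the study of general \emph{cocycles}
$$
(\alpha,A):(x,v)\longmapsto(x+\alpha,A(x)v),\qquad A:\T^d\to\SL,
$$
and of their iterates $A(x;n)=A(x+(n-1)\alpha)\cdots A(x)$, with $A(x;0)=I$. Throughout, $\alpha\in\R^d$ is fixed and $1,\alpha_1,\dots,\alpha_d$ are rationally independent. We refer to $A$ itself as the cocycle.

We write $A\in\UH$ if $A$ is \emph{uniformly hyperbolic}, that is, if it preserves a continuous splitting of $\R^2$ into an exponentially contracted line and an exponentially expanded one. Following \cite{A1}, an analytic cocycle is \emph{almost reducible}, written $A\in\AR$, if there are maps $Z_j:\T^d\to\mathrm{PSL}(2,\R)$, holomorphic on a common strip $\{|\Im x|<h\}$, such that $Z_j(\cdot+\alpha)^{-1}AZ_j$ converges to a constant uniformly on that strip. For $d=1$, Avila's work \cite{A0,A1,A2} identifies $\AR\setminus\UH$ with the subcritical regime.

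\subsection{Regularity of the Lyapunov exponent}

The Lyapunov exponent of a continuous cocycle is
$$
L(A)=\lim_{n\to\infty}\frac1n\int_{\T^d}\log\|A(x;n)\|\,dx\ \geq 0 .
$$
For small analytic potentials and Diophantine\footnote{We write $\alpha\in\mathrm{DC}_d$ if there are $\gamma,\tau>0$ with $\operatorname{dist}(\langle k,\alpha\rangle,\Z)\geq\gamma|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$. Here $|k|=|k_1|+\dots+|k_d|$.} frequencies, it is a $\frac12$-H\"older function of the energy \cite{Amor,AJ}, and the exponent $\frac12$ is attained at the edges of spectral gaps \cite{Puig}. At a cocycle conjugate to a rotation, $L$ satisfies a Lipschitz bound. Karaliolios, Xu and Zhou \cite[Theorem 1.1]{KXZ} proved that each intermediate exponent occurs densely. Our purpose is to give a simpler proof of their theorem. We denote the supremum norm on $\T^d$ by $\|\cdot\|_0$.

\begin{Theorem}\label{main}
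Let $\frac12\leq\kappa<1$ and $\alpha\in\mathrm{DC}_d$. Let $\mathfrak S$ be the set of $A\in\AR\setminus\UH$ such that
\begin{equation}\label{exact}
\liminf_{\|B-A\|_0\to0}\frac{\log|L(B)-L(A)|}{\log\|B-A\|_0}=\kappa,
\end{equation}
where $B$ ranges over $C(\T^d,\SL)$. Then $\mathfrak S$ is dense in $\AR\setminus\UH$ in the $C^\omega$ topology. More precisely, each $A\in\AR\setminus\UH$ is a limit of elements of $\mathfrak S$, uniformly on some complex strip.
\end{Theorem}

The statement in \cite{KXZ} is for $\kappa>\frac12$; the endpoint needs no extra work here. That paper also has results on the growth of eigenstates and on finitely differentiable reducibility, which we do not treat. Its construction was developed further in \cite{LZZ}, for the growth of Sobolev norms, and in \cite{LYZ}, for the local dimensions of spectral measures.

\subsection{Comments on the proof}

The proof in \cite{KXZ} uses Karaliolios's fibered version of the Anosov--Katok method \cite{AK}. One chooses an infinite sequence of resonances and perturbations, estimates the product of the resulting conjugacies, and bounds $L(B)$ by selecting a conjugacy adapted to $\|B-A\|_0$. Density then comes from iterating a KAM step quoted from \cite{CCYZ,LYZZ}.

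Our proof needs no such sequence. Put $\beta=\frac1\kappa-1$. The upper bound for $L(B)$ follows from the single condition $\|A(\cdot;n)\|_0=O(n^\beta)$, and we build this condition into a complete metric space. In that space the lower bound is a $G_\delta$ property, and its density is a computation with two constant matrices. Baire's theorem then gives \eqref{exact} near every coboundary, for any rationally independent $\alpha$.

The Diophantine condition is used only to approximate almost reducible cocycles by coboundaries. This is essentially known from the work of Eliasson \cite{E} and Chavaudret \cite{Ch}; see also \cite[\S4.2]{KXZ}. We prove it in full in the appendix. Since Lemma \ref{linear} lets us work near a rotation at every step, the linearized equation is diagonal, and one step handles resonant and non-resonant cocycles together.

Several ingredients are borrowed. From \cite{KXZ} we take the use of nearly parabolic elliptic matrices with resonant angle, and of their hyperbolic neighbours. Replacing an Anosov--Katok induction by a category argument is an idea of Fathi and Herman \cite{FH}. The adapted norm in Lemma \ref{upper} goes back to Rota and Strang \cite{RS}; see \cite{EW} for related H\"older estimates on the joint spectral radius. The diagonal rescaling in Lemma \ref{linear} is familiar from proofs of $\frac12$-H\"older continuity \cite{AJ}. In the appendix, the removal of all non-resonant modes at once follows Hou and You \cite{HY}, and the use of the distance between resonances to keep a fixed strip follows \cite{Ch,HY}. Our contribution is the choice of the metric and the shorter argument that it allows.

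Apart from Baire's theorem and the contraction principle, we use only the following case of the cone criterion (see \cite{Y}): \emph{a continuous $\SL$ cocycle all of whose entries are positive is uniformly hyperbolic.}

\section{Notation and a lemma from linear algebra}

Identify $\R^2$ with $\C$. A real $2\times2$ matrix is then a map $v\mapsto av+b\bar v$, which we denote by $(a,b)$. Its operator norm is $|a|+|b|$ and its determinant is $|a|^2-|b|^2$. The rotation by $\theta$ is $R_\theta=(e^{i\theta},0)$.

For $h>0$, let $\cA_h$ be the space of continuous $2\Z^d$-periodic matrix functions $F=(a,b)$ on $\R^d$ with
$$
|F|_h:=\sum_{k\in\frac12\Z^d}\big(|\hat a(k)|+|\hat b(k)|\big)e^{2\pi h|k|}<\infty .
$$
Since $(a,b)(a',b')=(aa'+b\bar b',\,ab'+b\bar a')$, this is a real Banach algebra. Translations are isometries, and $\|F\|_0\le|F|_h$. If $\det F=1$, then $F^{-1}=(\bar a,-b)$ has the same norm as $F$. Convergence in $\cA_h$ implies uniform convergence on $\{|\Im x|<h\}$, and is implied by uniform convergence on any wider strip.

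A \emph{cocycle in $\cA_h$} is a $\Z^d$-periodic element of determinant one. Let $\cG_h$ be the group of $Z\in\cA_h$ with $\det Z=1$ and $Z(\cdot+k)=\pm Z$ for each $k\in\Z^d$; these are lifts of $\mathrm{PSL}(2,\R)$-valued maps on $\T^d$. We write
$$
F^+=F(\cdot+\alpha),\qquad F^Z=(Z^+)^{-1}FZ,\qquad \cB_h=\{Z^+Z^{-1}:Z\in\cG_h\}.
$$
The elements of $\cB_h$ are the \emph{coboundaries}. Conjugation $A\mapsto A^Z$ preserves $L$, uniform hyperbolicity, the set $\cB_h$, and its closure $\overline{\cB_h}$ in $\cA_h$.

The group $\Theta=\{2\pi(\langle k,\alpha\rangle+l):k\in\Z^d,\ l\in\Z\}$ is dense in $\R$. For $\theta=2\pi(\langle k,\alpha\rangle+l)$, the rotation $R_\theta$ is the coboundary of $x\mapsto R_{2\pi\langle k,x\rangle}$. Hence, for $Z\in\cG_h$,
\begin{equation}\label{rot}
Z^+R_\theta Z^{-1}\in\cB_h\quad(\theta\in\Theta),\qquad
Z^+R_\theta Z^{-1}\in\overline{\cB_h}\quad(\theta\in\R).
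\end{equation}

\begin{Lemma}\label{linear}
For each $M\ge1$ there are $c,\eta_0>0$ with the following property. Let $A\notin\UH$ be a cocycle in $\cA_h$, and suppose that $|A-C|_h\leq\eta$, where $0<\eta\le\eta_0$ and $C$ is a constant matrix with $\|C\|\leq M$. Then there are $P\in\SL$ and a rotation $R$ such that
$$
\|P\|^2\leq c\eta^{-1/2},\qquad |A-PRP^{-1}|_h\leq c\eta .
$$
In particular, $|A^P-R|_h\le c^2\eta^{1/2}$.
\end{Lemma}

\begin{proof}
Conjugation by a constant rotation is an isometry which turns the argument of $b$. We may thus assume that the coefficient $b$ of $C$ is purely imaginary, which means that
$$
C=\begin{pmatrix}u&p\\ q&u\end{pmatrix},\qquad u^2-pq=\det C=1+O(\eta).
$$
Suppose that $pq>0$ and $|p|,|q|>\eta$. Then also $|u|>\eta$, so each entry of $A(x)$ has the sign of the corresponding entry of $C$. Multiplying by $\pm1$ and conjugating by $\operatorname{diag}(1,\pm1)$ makes all entries positive, contrary to $A\notin\UH$.

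Therefore, after moving $p$ and $q$ by at most $2\eta$, we have $pq<0$ and $|p|,|q|\geq\eta$. Take $P=\operatorname{diag}(s,s^{-1})$ with $s^4=|p/q|$, so that $\|P\|^2=O(\eta^{-1/2})$. The off-diagonal entries of $P^{-1}CP$ are opposite, so $P^{-1}CP=\sqrt{\det C}\,R$ for a rotation $R$. Finally, $PRP^{-1}=C/\sqrt{\det C}$ is within $O(\eta)$ of $A$.
\end{proof}

\section{A complete space for the Anosov--Katok construction}

Fix $h>0$ and $0<\beta\leq1$. On the set of cocycles in $\cA_h$ with $\sup_{n\geq1}n^{-\beta}|A(\cdot;n)|_h<\infty$, define
$$
\Delta(A,A')=\sup_{n\geq1}\,n^{-\beta}\,|A(\cdot;n)-A'(\cdot;n)|_h .
$$
This metric is complete, because $\Delta(A,A')\geq|A-A'|_h$ and each iterate depends continuously on $A\in\cA_h$. The iterates of $Z^+Z^{-1}$ have norm at most $|Z|_h^2$, so the space contains $\cB_h$. Let $X$ be the closure of $\cB_h$ with respect to $\Delta$.

The next lemma is the whole construction.

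\begin{Lemma}\label{perturb}
Let $A=Z^+Z^{-1}\in\cB_h$ and $0<\sigma<\beta$. For every $\theta\in\Theta\cap(0,1)$ there are $A_\theta\in\cB_h$ and a cocycle $B_\theta\in\cA_h$ such that
$$
\Delta(A_\theta,A)\leq2|Z|_h^2\,\theta^{\beta-\sigma},\qquad
|B_\theta-A_\theta|_h\leq6|Z|_h^2\,\theta^{1+\sigma},\qquad
L(B_\theta)=\theta .
$$
\end{Lemma}

\begin{proof}
Put $A_\theta=Z^+EZ^{-1}$ and $B_\theta=Z^+HZ^{-1}$, where
$$
E=\exp\begin{pmatrix}0&-\theta^{1-\sigma}\\ \theta^{1+\sigma}&0\end{pmatrix},\qquad
H=\exp\begin{pmatrix}0&-\theta^{1-\sigma}\\ -\theta^{1+\sigma}&0\end{pmatrix}.
$$
The eigenvalues of $H$ are $e^{\pm\theta}$, so $L(B_\theta)=\theta$. The two generators have norm at most $1$ and are at distance $2\theta^{1+\sigma}$, so $\|H-E\|\leq2e\,\theta^{1+\sigma}\le6\theta^{1+\sigma}$.

Next, $E=PR_\theta P^{-1}$ with $P=\operatorname{diag}(\theta^{-\sigma/2},\theta^{\sigma/2})$. Thus $A_\theta\in\cB_h$ by \eqref{rot}, and
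$$
\|E^n-I\|\leq\theta^{-\sigma}\min\{n\theta,2\}\leq2\theta^{\beta-\sigma}n^\beta .
$$
Since $A_\theta(\cdot;n)-A(\cdot;n)=Z(\cdot+n\alpha)(E^n-I)Z^{-1}$, the bound for $\Delta$ follows.
\end{proof}

\section{Optimal H\"older continuity}

\subsection{Density near coboundaries}

Let $\frac12\le\kappa<1$, and take $\beta=\frac1\kappa-1\in(0,1]$ in the definition of $X$.

\begin{Proposition}\label{local}
Let $\alpha$ be rationally independent and $h>0$. Then $\mathfrak S$ contains a dense $G_\delta$ subset of $X$. Consequently, every element of $\overline{\cB_h}$ is a limit in $\cA_h$ of elements of $\mathfrak S$.
\end{Proposition}

We first show that the upper bound holds at every point of $X$.

\begin{Lemma}\label{upper}
Suppose that $\|A(\cdot;n)\|_0\leq Mn^\beta$ for all $n\geq1$, where $M\geq1$. Then $L(A)=0$, and every continuous cocycle $B$ with $0<\|B-A\|_0\leq1$ satisfies
$$
L(B)\leq(1+M)\|B-A\|_0^\kappa .
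$$
\end{Lemma}

\begin{proof}
The first assertion is clear. Put $\delta=\|B-A\|_0^\kappa$, so that $\|B-A\|_0=\delta^{1+\beta}$, and define norms on $\R^2$ by
$$
\|v\|_x=\sup_{n\geq0}e^{-\delta n}\|A(x;n)v\| .
$$
Since $t^\beta\leq e^t$ for $t\geq0$, we have $\|v\|\leq\|v\|_x\leq M\delta^{-\beta}\|v\|$. By definition, $\|A(x)v\|_{x+\alpha}\leq e^\delta\|v\|_x$. Hence
$$
\|B(x)v\|_{x+\alpha}\leq\big(e^\delta+M\delta^{-\beta}\delta^{1+\beta}\big)\|v\|_x\leq e^{(1+M)\delta}\|v\|_x .
$$
Iterating, we get $\|B(x;n)\|\leq M\delta^{-\beta}e^{(1+M)\delta n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For $j\geq1$, let $U_j$ be the set of $A\in X$ for which there are a cocycle $B\in\cA_h$ and $Z\in\cG_h$ with
\begin{equation}\label{Uj}
0<L(B)<\tfrac1j,\qquad |B-A|_h<L(B)^{1+\beta-1/j},\qquad |A^Z-I|_h<\tfrac1j .
\end{equation}
For fixed $B$ and $Z$ these conditions are open in $A$, so $U_j$ is open.

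Given $A\in\cB_h$, apply Lemma \ref{perturb} with $\max\{0,\beta-\frac1j\}<\sigma<\beta$, and let $\theta\to0$ in $\Theta\cap(0,1)$. Then $A_\theta\to A$ in $X$. For small $\theta$ we have $A_\theta\in U_j$: the first two conditions hold with $B=B_\theta$, and the third holds because $A_\theta$ is conjugate to $I$. So $U_j$ is dense. By Baire's theorem, $\bigcap_jU_j$ is dense in $X$.

Let $A\in\bigcap_jU_j$. The third condition in \eqref{Uj} gives $A\in\AR$. By Lemma \ref{upper}, $L(A)=0$, so $A\notin\UH$, and the lower limit in \eqref{exact} is at least $\kappa$. The first two conditions in \eqref{Uj} give cocycles $B_j\neq A$ with $\|B_j-A\|_0\to0$ and
$$
\frac{\log L(B_j)}{\log\|B_j-A\|_0}<\frac1{1+\beta-1/j}\longrightarrow\kappa .
$$
Thus $A\in\mathfrak S$. The last assertion holds because $\cB_h\subset X$ and $\Delta$ dominates the distance of $\cA_h$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

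The following statement is proved in the appendix.

\begin{Proposition}\label{density}
Let $\alpha\in\mathrm{DC}_d$ and $h>0$. There is $\eps_0>0$ such that, if $A\notin\UH$ is a cocycle in $\cA_h$ and $|A-R|_h\leq\eps_0$ for some rotation $R$, then $A\in\overline{\cB_{h/2}}$.
\end{Proposition}

Let $A\in\AR\setminus\UH$. There are $h>0$ and a constant matrix $C$ such that, for every $\eta>0$, some $Z\in\cG_h$ satisfies $|A^Z-C|_h\leq\eta$. For small $\eta$, Lemma \ref{linear} gives $P$ and $R$ with $|A^{ZP}-R|_h\leq c^2\eta^{1/2}\leq\eps_0$. By Proposition \ref{density}, $A^{ZP}\in\overline{\cB_{h/2}}$, and therefore $A\in\overline{\cB_{h/2}}$. By Proposition \ref{local}, $A$ is a limit in $\cA_{h/2}$ of elements of $\mathfrak S$. \qed

\section{Appendix: Proof of Proposition \ref{density}}

Let $\gamma,\tau$ be Diophantine constants for $\alpha$. In this section, ``small'' means smaller than a constant depending only on $\gamma,\tau$ and $h$.

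\begin{Lemma}\label{step}
Let $\eps>0$ be small, $h/2\leq r\leq h$, and $r'=r-\eps^{1/(20\tau)}$. Let $A$ be a cocycle with $|A-R|_r\leq\eps$, where $R=R_\theta$. Then there are $0<\eta\leq\eps^{20}$, $Z\in\cG_{r'}$ and a constant matrix $C$ with $\|C\|\leq2$ such that
$$
|Z|_{r'}\leq\eta^{-1/20},\qquad |A^Z-C|_{r'}\leq\eta .
$$
\end{Lemma}

\begin{proof}
\emph{Choice of the resonance.} Put $N=\eps^{-1/(5\tau)}$, so that $r-r'=N^{-1/4}$, and put $\lambda_k=e^{2\pi i\langle k,\alpha\rangle}$ for $k\in\Z^d$. The Diophantine condition gives
\begin{equation}\label{div1}
|\lambda_k-1|\geq\gamma2^{-\tau}\eps^{2/5}\geq2\sqrt\eps\qquad(0<|k|\leq2N^2).
\end{equation}
Hence at most one $k$ with $|k|\leq N^2$ satisfies $|\lambda_k-e^{2i\theta}|<\sqrt\eps$. If it exists and $|k|\leq N$, set $(m,K)=(k,N^2)$. Otherwise set $(m,K)=(0,N)$. In both cases $N\leq K\leq N^2$, $|m|\leq\sqrt K$, and
\begin{equation}\label{div2}
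|\lambda_k-e^{2i\theta}|\geq\sqrt\eps\qquad(|k|\leq K,\ k\neq m).
\end{equation}

\emph{Removal of the other low modes.} We work with the $\Z^d$-periodic elements $(a,b)$ of $\cA_r$. Let $\Pi$ be the projection that keeps $\hat a(0)$, $\hat b(m)$ and all coefficients with $|k|>K$. The operator $\cL Y=Y^+R-RY$ multiplies $\hat a(k)$ by $e^{i\theta}(\lambda_k-1)$ and $\hat b(k)$ by $e^{-i\theta}(\lambda_k-e^{2i\theta})$. By \eqref{div1} and \eqref{div2}, its restriction to $\ker\Pi$ has an inverse of norm at most $\eps^{-1/2}$.

Write $A=R+F$. For $|W|_r\leq2\eps$, put
$$
Y=\cL^{-1}(W-\Pi W),\qquad G=\Pi W,\qquad \Phi(W)=F+FY-Y^+G .
$$
Then $|Y|_r\leq2\sqrt\eps$ and $|G|_r\leq2\eps$. It follows that $|\Phi(W)|_r\leq\eps+6\eps^{3/2}\le2\eps$ and that $\Phi$ has Lipschitz constant at most $5\sqrt\eps<1$. At the fixed point of $\Phi$ we have $\cL Y+G=F+FY-Y^+G$, which is the identity
\begin{equation}\label{conj}
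A(I+Y)=(I+Y)^+(R+G).
\end{equation}

\emph{Removal of the resonance.} Split $G=G_0+G_1$, where $G_0(x)=(a_0,b_0e^{2\pi i\langle m,x\rangle})$ and $G_1$ consists of the modes $|k|>K$. Let $Q(x)=R_{\pi\langle m,x\rangle}$, an element of $\cG_r$. Then
$$
C_0:=(R+G_0)^Q=R_{-\pi\langle m,\alpha\rangle}\,(e^{i\theta}+a_0,\,b_0)
$$
is constant and lies within $2\eps$ of a rotation. Put $\eta=\exp(-K^{3/4})$. Since $\eps$ is small and $K\geq N$, we have $\eta\leq\eps^{20}$ and
$$
|Q|_{r'}\leq e^{\pi h\sqrt K}\leq\tfrac12\eta^{-1/20},\qquad
|G_1|_{r'}\leq2\eps\,e^{-2\pi KN^{-1/4}}\leq\eta^6 .
$$
Thus $|G_1^Q|_{r'}\leq\eta^5$.

It remains to normalize determinants. By the binomial series, $\nu(S)=S/\sqrt{\det S}$ is defined and Lipschitz, with an absolute constant, on the ball of radius $\frac1{10}$ about any rotation in $\cA_{r'}$. Take $Z=\nu(I+Y)Q$ and $C=\nu(C_0)$. Then $|Z|_{r'}\leq2|Q|_{r'}\le\eta^{-1/20}$ and $\|C\|\le2$. By \eqref{conj}, $A^Z$ is the product of $C_0+G_1^Q$ and a positive function. As $\det A^Z=1$, we get $A^Z=\nu(C_0+G_1^Q)$, and so $|A^Z-C|_{r'}=O(\eta^5)\leq\eta$.
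\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Take $\eps_0$ small, $r_0=h$, $W_0=I$ and $R^{(0)}=R$. We construct numbers $0<\eps_{j+1}\leq\eps_j^8$ and $r_{j+1}=r_j-\eps_j^{1/(20\tau)}$, conjugacies $W_j\in\cG_{r_j}$ and rotations $R^{(j)}$ such that
\begin{equation}\label{ind}
|W_j|_{r_j}\leq\eps_j^{-1},\qquad |A^{W_j}-R^{(j)}|_{r_j}\leq\eps_j .
\end{equation}
Since $\eps_j\leq\eps_0^{8^j}$, all the $r_j$ stay above $h/2$.

Assume \eqref{ind}. Lemma \ref{step}, applied to $A^{W_j}$, gives $Z$, $C$ and $\eta\leq\eps_j^{20}$. Put $V=W_jZ$, so that $|V|_{r_{j+1}}\leq\eta^{-1/10}$ and $|A^V-C|_{r_{j+1}}\le\eta$. As $A^V\notin\UH$, Lemma \ref{linear} with $M=2$ gives $P$ and a rotation $R^{(j+1)}$. Set $W_{j+1}=VP$ and $\eps_{j+1}=\eta^{2/5}\le\eps_j^8$. Then
$$
|W_{j+1}|_{r_{j+1}}\leq\sqrt c\,\eta^{-7/20}\leq\eps_{j+1}^{-1},\qquad
|A^{W_{j+1}}-R^{(j+1)}|_{r_{j+1}}\leq c^2\eta^{1/2}\leq\eps_{j+1},
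$$
which is \eqref{ind} for $j+1$. Moreover,
\begin{align*}
\big|A-W_{j+1}^+R^{(j+1)}W_{j+1}^{-1}\big|_{h/2}
&\leq|V|_{r_{j+1}}^2\,\big|A^V-PR^{(j+1)}P^{-1}\big|_{r_{j+1}}\\
&\leq c\,\eta^{4/5}=c\,\eps_{j+1}^2\longrightarrow0 .
\end{align*}
By \eqref{rot}, $A\in\overline{\cB_{h/2}}$.
\end{proof}

\end{document}
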